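\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}

\title{A first moment proof of the phase transition for \\ the vacant set of random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacant set of random interlacements on $\Z^d$, $d\ge 3$, has a positive and finite percolation threshold $u_*$. R\'ath gave an elementary proof of this fact, with explicit bounds on $u_*$. We prove stronger bounds by a simpler argument. One Peierls criterion gives both of them: a random set does not percolate, and its complement does, as soon as it is exponentially unlikely to contain any given sparse set. The criterion follows from a short induction on the cluster itself, and all of our probability estimates are first moment bounds.
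\end{abstract}

\section{Introduction}

Fix $d\ge 3$. The random interlacement $\I^u$ at level $u>0$, constructed by Sznitman \cite{Sz10}, is the trace on $\Z^d$ of a Poisson process of doubly infinite random walk trajectories. Its complement $\V^u=\Z^d\setminus\I^u$ is called the vacant set and satisfies
\begin{equation}\label{void}
\PP[K\subseteq \V^u]=e^{-u\,\capa(K)}\qquad\text{for all finite } K\subseteq\Z^d,
\end{equation}
with the capacity $\capa(K)$ defined in Section \ref{s:pot}. The vacant set shrinks as $u$ grows, and the probability that it has an infinite connected component is zero or one \cite[Section 2]{Sz10}. The two behaviours are separated by the threshold
\[
u_*=\inf\{u>0:\ \text{a.s.\ all connected components of $\V^u$ are finite}\}.
\]

Sznitman \cite{Sz10} showed that $u_*<\infty$ for $d\ge3$ and that $u_*>0$ for $d\ge7$. Sidoravicius and Sznitman \cite{SS09} extended the second statement to $d\ge3$. R\'ath \cite{Ra15} then found an elementary proof of both facts, based on embeddings of dyadic trees into renormalized lattices. It is the simplest earlier proof known to us, and its scheme remains in use, see e.g.\ \cite{CLN26,RV19}. Our purpose is to simplify it.

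\medskip

Write $|x|$ for the $\ell^\infty$-norm of $x$, and $g$ for the Green function of simple random walk on $\Z^d$. As in \cite{Ra15}, let $c_g$ and $C_g$ be the optimal constants in
\begin{equation}\label{green}
c_g\,(|x-y|\vee1)^{2-d}\le g(x,y)\le C_g\,(|x-y|\vee1)^{2-d},\qquad x,y\in\Z^d.
\end{equation}
Both are positive and finite by \cite[Theorem 1.5.4]{La91}.

\begin{theorem}\label{main}
Let $d\ge3$ and let $L$ be the least positive integer with
\begin{equation}\label{defL}
\max\{L^{d-3},\,\ln L\}\ge 2^{15}\,C_g/c_g .
\end{equation}
Then
\begin{equation}\label{bounds}
2^{-15}\,\frac{c_g}{L}\ \le\ u_*\ \le\ 7d\,C_g .
\end{equation}
\end{theorem}

This contains the main theorem of \cite{Ra15}, which states that
\begin{equation}\label{rath}
\frac{c_g}{L_0}\,\frac{1}{\mathcal C_2}\,2^{-(d+5)}\le u_*\le\frac52\,C_g\ln\mathcal C_d,
\qquad \mathcal C_d=(13^d-11^d)(25^d-23^d),
\end{equation}
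where $L_0=\lceil\exp(48\,\mathcal C_2C_g/c_g)\rceil$ for $d=3$ and $L_0=\lceil(48\,\mathcal C_2C_g/c_g)^{1/(d-3)}\rceil$ for $d\ge4$. Indeed, $\mathcal C_2=4608$, so $48\,\mathcal C_2>2^{15}$. Hence $L\le L_0$ and $\mathcal C_2\,2^{d+5}>2^{15}$. Moreover $\mathcal C_d\ge(13\cdot25)^{d-1}$, so $\frac52\ln\mathcal C_d\ge14(d-1)\ge7d$.

\medskip

The proof runs as follows. Call a finite set sparse if the reciprocal distances from any of its points to the others add up to at most $1/2$. In a large connected set, every point has a partner at any prescribed smaller distance. Using this $n$ times, we find in the set a sparse subset of size $2^n$, taken from a fixed list of exponential length. This gives a Peierls criterion which is tested on sparse sets only, and whose statement involves no scales. It applies to $\V^u$ for large $u$ directly by \eqref{void}. For small $u$ we apply it to the pieces of a planar grid that are hit by $\I^u$. A trajectory reaches each piece either from infinity or from another piece, and summing over these choices gives the required bound.

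Several ideas are inherited. Extracting $2^n$ well-separated points from a long path goes back to \cite{Sz12}, and combining this with \eqref{void} is due to \cite{Ra15}. Working in a plane, and using that a random walk tends to miss a long segment even when $d=3$, comes from \cite{SS09} and \cite{Ra15}. Our capacity estimate \eqref{capcorner} is the computation of \cite[Lemma 2.1]{Ra15}.

The simplification lies in two steps. First, we choose the $2^n$ points in the cluster itself, not on renormalized lattices. Then there are no annulus crossings to pass from one scale to the next and no embeddings to keep track of, and Lemma \ref{doubling} takes the place of all of \cite[Section 3]{Ra15}. Second, the product bound of Lemma \ref{product} takes the place of the geometric domination and the large deviation estimate of \cite[Section 5]{Ra15}. Its method, a sum over orders of visit, is the familiar one behind Kac's moment formula \cite{FP99}; see \cite{LT13} for related first moment sums over interlacement trajectories.

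\medskip

Section \ref{s:prelim} lists the standard facts that we use and proves the product bound. Section \ref{s:sparse} proves the Peierls criterion. The two inequalities of \eqref{bounds} are derived in Sections \ref{s:upper} and \ref{s:lower}.

\section{Preliminaries}\label{s:prelim}

We write $|A|$ for the cardinality of a set $A$, and $\e_1,\e_2$ for the first two unit vectors. The words \emph{adjacent}, \emph{connected} and \emph{component} refer to the nearest-neighbour lattice. A set is \emph{$*$-connected} if any two of its points are joined within it by a path with steps of $\ell^\infty$-norm one. Diameters are measured in the $\ell^\infty$-norm.

The \emph{exterior boundary} of a finite set $U\subseteq\Z^D$, $D\ge2$, consists of the points outside $U$ that are adjacent to $U$ and joined to infinity by a nearest-neighbour path avoiding $U$. We use the following classical fact, see \cite[Lemma 2]{Ti13}:
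\begin{equation}\label{boundary}
\text{the exterior boundary of a finite connected set is $*$-connected.}
\end{equation}

\subsection{Potential theory}\label{s:pot}

Let $P_x$ be the law of simple random walk $(X_n)_{n\ge0}$ on $\Z^d$ started at $x$, so that $g(x,y)=\sum_{n\ge0}P_x[X_n=y]$. For a finite non-empty $K\subseteq\Z^d$ and $y\in K$, put
\[
e_K(y)=P_y[X_n\notin K\text{ for all }n\ge1],\qquad \capa(K)=\sum_{y\in K}e_K(y).
\]
Decomposing according to the last visit to $K$ gives
\begin{equation}\label{hit}
P_x[X\text{ visits }K]=\sum_{y\in K}g(x,y)\,e_K(y)\le\capa(K)\max_{y\in K}g(x,y).
\end{equation}
The left-hand side equals one for $x\in K$. Summing the identity over such $x$, we get
\begin{equation}\label{capbounds}
\min_{y\in K}\sum_{x\in K}g(x,y)\ \le\ \frac{|K|}{\capa(K)}\ \le\ \max_{y\in K}\sum_{x\in K}g(x,y).
\end{equation}

\subsection{The Poisson process of trajectories}

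By definition, $\I^u$ is the union of the ranges of the points of a Poisson process with intensity $u\nu$. Here $\nu$ is a $\sigma$-finite measure on doubly infinite transient trajectories modulo time shift. We need only its defining property \cite[Theorem 1.1]{Sz10}: if we restrict $\nu$ to the trajectories that visit a finite set $K$, and follow these from their first visit to $K$ onwards, we obtain the measure
\begin{equation}\label{nu}
\sum_{y\in K}e_K(y)P_y,\qquad\text{of total mass }\capa(K).
\end{equation}
As for any Poisson process \cite[Theorem 4.4]{LP17}, if $W_1,\dots,W_r$ are measurable sets of trajectories, then the expected number of $r$-tuples of distinct points of the process in $W_1\times\dots\times W_r$ is
\begin{equation}\label{mecke}
u\nu(W_1)\cdots u\nu(W_r).
\end{equation}

\begin{lemma}\label{product}
Let $S_1,\dots,S_m\subseteq\Z^d$ be disjoint, finite and non-empty, and let $g_{ij}$ be the maximum of $g$ on $S_i\times S_j$. Then
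\[
\PP[\,\I^u\text{ meets each of }S_1,\dots,S_m\,]\le\prod_{j=1}^m\Big(\capa(S_j)\Big(u+\sum_{i\ne j}g_{ij}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Put $g_{0j}=u$. For a list $\ell=(j_1,\dots,j_k)$ of distinct indices, let $W_\ell$ be the set of trajectories that visit $S_{j_1},\dots,S_{j_k}$, with the first visits occurring in this order. By \eqref{nu} with $K=S_{j_1}$, the strong Markov property and \eqref{hit},
\begin{equation}\label{list}
u\nu(W_\ell)\le\prod_{t=1}^k\capa(S_{j_t})\,g_{j_{t-1}j_t},\qquad\text{where } j_0=0.
\end{equation}
If $\I^u$ meets every $S_j$, choose for each $j$ a trajectory that visits $S_j$, and group the indices by the trajectory chosen. This splits $\{1,\dots,m\}$ into lists $\ell_1,\dots,\ell_r$ such that $W_{\ell_1},\dots,W_{\ell_r}$ contain distinct points of the process. By \eqref{mecke} and \eqref{list}, a given splitting has this property with probability at most
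\[
\prod_{j=1}^m\capa(S_j)\,g_{\pi(j)j},
\]
where $\pi(j)$ is the predecessor of $j$ in its list, and $\pi(j)=0$ if $j$ comes first. The map $\pi$ determines the splitting. The sum over all maps $\pi$ with $\pi(j)\in\{0,\dots,m\}\setminus\{j\}$ is the product in the statement.
\end{proof}

\section{Sparse sets}\label{s:sparse}

In this section we work in $\Z^D$, $D\ge2$. Later we will take $D=d$ and $D=2$.

\begin{definition}
A finite non-empty set $A\subseteq\Z^D$ is \emph{sparse} if
\begin{equation}\label{sparse}
\sum_{y\in A\setminus\{x\}}\frac1{|x-y|}\le\frac12\qquad\text{for all }x\in A.
\end{equation}
\end{definition}

Define families of subsets of $\Z^D$ by $\A_0=\{\{0\}\}$ and, for $n\ge1$,
\begin{equation}\label{defA}
\A_n=\big\{A\cup(z+A'):\ A,A'\in\A_{n-1},\ z\in\Z^D,\ |z|=6^n\big\}.
\end{equation}

\begin{lemma}\label{doubling}
The following hold for every $n\ge0$.
\begin{itemize}\itemsep0pt
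\item[(i)] Each member of $\A_n$ is sparse and has $2^n$ points.
\item[(ii)] $|\A_n|\le(78^D)^{2^n}$.
\item[(iii)] If $\Gamma$ is $*$-connected with diameter at least $2\cdot6^n$ and $x\in\Gamma$, then $x+A\subseteq\Gamma$ for some $A\in\A_n$.
\end{itemize}
\end{lemma}

\begin{proof}
All three claims are clear for $n=0$. Let $n\ge1$.

(i) The points of a member of $\A_{n-1}$ have norm at most $\sum_{k=1}^{n-1}6^k<6^n/5$. So the two halves $A$ and $z+A'$ in \eqref{defA} are at distance at least $\frac35\,6^n$ from each other. By induction their union has $2^n$ points. For a point in one half, the other half adds at most $2^{n-1}\cdot\frac53\,6^{-n}=\frac56\,3^{-n}$ to the sum in \eqref{sparse}. That sum is therefore at most $\frac56\sum_{k\ge1}3^{-k}=\frac5{12}$.

(ii) There are at most $(13\cdot6^{n-1})^D$ choices of $z$, so $|\A_n|\le(13\cdot6^{n-1})^D\,|\A_{n-1}|^2$. Iterating,
\[
2^{-n}\ln|\A_n|\le D\sum_{k\ge1}2^{-k}\big(\ln13+(k-1)\ln6\big)=D\ln78 .
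\]

(iii) Some point of $\Gamma$ is at distance at least $6^n$ from $x$. By $*$-connectedness, $\Gamma$ then contains a point $x+z$ with $|z|=6^n$. Apply the induction hypothesis to $\Gamma$ at $x$ and at $x+z$.
\end{proof}

\begin{proposition}[Peierls criterion]\label{peierls}
Let $\mathcal O$ be a random subset of $\Z^D$. Assume that for some $q<78^{-D}$,
\begin{equation}\label{hyp}
\PP[A\subseteq\mathcal O]\le q^{|A|}\qquad\text{for every sparse }A\subseteq\Z^D.
\end{equation}
Then almost surely $\mathcal O$ has no infinite component and $\Z^D\setminus\mathcal O$ has one.
\end{proposition}

\begin{proof}
Let $E(x,r)$ be the event that $x$ lies in a $*$-connected subset of $\mathcal O$ of diameter at least $r$. Translates of sparse sets are sparse, so Lemma \ref{doubling} and a union bound give
\begin{equation}\label{decay}
\PP[E(x,2\cdot6^n)]\le\sum_{A\in\A_n}\PP[x+A\subseteq\mathcal O]\le(78^Dq)^{2^n}.
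\end{equation}
Letting $n\to\infty$ proves the first assertion. It also follows that
\[
\sum_{j\ge2}\PP[E(j\e_1,j)]\le\sum_{n\ge0}12\cdot6^n\,(78^Dq)^{2^n}<\infty,
\]
so almost surely only finitely many of the events $E(j\e_1,j)$ occur.

Suppose now that all components of $\Z^D\setminus\mathcal O$ are finite, and let $k\ge1$. Add to the box $\{|x|\le k\}$ all those components that meet it or are adjacent to it. The resulting set is finite and connected. Its exterior boundary is contained in $\mathcal O$ and is $*$-connected by \eqref{boundary}. This boundary contains points $j\e_1$ and $-j'\e_1$ with $j,j'>k$, so $E(j\e_1,j)$ occurs for some $j>k$. As $k$ is arbitrary, infinitely many of these events occur, which has probability zero.
\end{proof}

\section{Upper bound on $u_*$}\label{s:upper}

\begin{proposition}\label{subcrit}
For every $u>0$ and every sparse $A\subseteq\Z^d$,
\[
\PP[A\subseteq\V^u]\le\exp\Big(-\frac{2u}{3C_g}\,|A|\Big).
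\]
\end{proposition}

\begin{corollary}
If $u\ge7d\,C_g$, then $\exp(-2u/(3C_g))\le e^{-14d/3}<78^{-d}$. Proposition \ref{peierls} with $D=d$ and $\mathcal O=\V^u$ shows that almost surely $\V^u$ has no infinite component. Hence $u_*\le7d\,C_g$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{subcrit}]
Since $d\ge3$, for every $y\in A$ we have
\[
\sum_{x\in A}g(x,y)\stackrel{\eqref{green}}{\le}C_g\Big(1+\sum_{x\in A\setminus\{y\}}\frac1{|x-y|}\Big)\stackrel{\eqref{sparse}}{\le}\frac32\,C_g .
\]
Thus $\capa(A)\ge2|A|/(3C_g)$ by \eqref{capbounds}, and \eqref{void} gives the claim.
\end{proof}

\section{Lower bound on $u_*$}\label{s:lower}

Take $L$ from \eqref{defL} and identify $\Z^2$ with $\Z^2\times\{0\}^{d-2}$. We cut a planar grid of mesh $L$ into the disjoint \emph{corners}
\[
S_y=\big\{Ly+t\e_i:\ 0\le t<L,\ i\in\{1,2\}\big\},\qquad y\in\Z^2,
\]
and put $\mathcal O^u=\{y\in\Z^2: S_y\cap\I^u\ne\emptyset\}$.

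\begin{proposition}\label{supercrit}
If $u\le2^{-15}c_g/L$, then $\PP[A\subseteq\mathcal O^u]\le(2^{-13})^{|A|}$ for every sparse $A\subseteq\Z^2$.
\end{proposition}

\begin{corollary}
Let $u\le2^{-15}c_g/L$. Since $2^{-13}<78^{-2}$, Proposition \ref{peierls} with $D=2$ shows that almost surely $\Z^2\setminus\mathcal O^u$ has an infinite component. Each corner is connected, and $S_y$ is adjacent to $S_{y+\e_1}$ and to $S_{y+\e_2}$. So the corners indexed by this component form an infinite connected subset of $\V^u$. Hence $u_*\ge2^{-15}c_g/L$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{supercrit}]
Put $h=\sum_{k=1}^Lk^{2-d}$. Then $h\ge1$ and
\begin{equation}\label{hbound}
L^{d-3}h=\sum_{k=1}^L\Big(\frac Lk\Big)^{d-3}\frac1k\ \ge\ \max\{L^{d-3},\ln L\}\stackrel{\eqref{defL}}{\ge}2^{15}\,\frac{C_g}{c_g}.
\end{equation}
Each $x\in S_y$ lies on a segment of $L$ points contained in $S_y$, and the $k$-th closest of these points is within distance $k$ of $x$. So $\sum_{x'\in S_y}g(x',x)\ge c_gh$ by \eqref{green}, and \eqref{capbounds} gives
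\begin{equation}\label{capcorner}
\capa(S_y)\le\frac{2L}{c_gh}.
\end{equation}

Now let $y\ne y'$ be points of a sparse set $A$, so that $|y-y'|\ge2$ by \eqref{sparse}. For $x\in S_y$ and $x'\in S_{y'}$ we have $|x-x'|\ge L(|y-y'|-1)\ge L|y-y'|/2$, and therefore
\[
g(x,x')\stackrel{\eqref{green}}{\le}C_gL^{2-d}\Big(\frac2{|y-y'|}\Big)^{d-2}\le C_gL^{2-d}\,\frac2{|y-y'|}.
\]
By \eqref{sparse}, the sum of the right-hand side over $y'\in A\setminus\{y\}$ is at most $C_gL^{2-d}$. Lemma \ref{product}, applied to the corners $S_y$ with $y\in A$, now yields
\[
\PP[A\subseteq\mathcal O^u]^{1/|A|}
\stackrel{\eqref{capcorner}}{\le}\frac{2L}{c_gh}\big(u+C_gL^{2-d}\big)
\le\frac{2Lu}{c_g}+\frac{2C_g}{c_gL^{d-3}h}
\stackrel{\eqref{hbound}}{\le}2^{-14}+2^{-14}.
\]
This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\end{document}
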